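# The regularity and projective dimension conjectures for symmetric ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le, Nagel, Nguyen and Römer conjectured that regularity and projective dimension are eventually linear along invariant chains of homogeneous ideals. We disprove the projective dimension conjecture over every field, already for symmetric ideals in one row of variables. For symmetric chains, we show that the regularity conjecture is true exactly when there is one row of variables and the characteristic is zero. For Inc-invariant chains it is false over every field.

## 1. Introduction

Let $K$ be a field, let $R^{(c)}_n=K[x_{i,j}: i\le c,\ j\le n]$, and write $R_n=R_n^{(1)}=K[x_1,\dots,x_n]$. A chain of homogeneous ideals $I_n\subseteq R_n^{(c)}$ is *Sym-invariant* if every injection $[m]\to[n]$, acting on the second index, maps $I_m$ into $I_n$. It is *Inc-invariant* if this holds for increasing injections.

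**Conjectures** (Le–Nagel–Nguyen–Römer [LNNR1, LNNR2]). *Along every Sym- or Inc-invariant chain, $\operatorname{reg} I_n$ and $\operatorname{pd} I_n$ are linear functions of $n$ for $n\gg0$.*

### Previous results

- A linear upper bound for regularity, and the regularity conjecture for Artinian chains, were proved in [LNNR1].
- For Sym-invariant monomial chains with $c=1$, Murai [Mu] proved both conjectures. Raicu [Ra] also proved the one on regularity.
- For Inc-invariant monomial chains with $c=1$, Le and Nguyen [LN] determined $\lim \operatorname{reg}I_n/n$. They proved the projective dimension conjecture for saturated such chains.
- Both conjectures hold for Inc-invariant chains of edge ideals [HNT, HHLNN].
- Both hold for $GL$-invariant chains with $c=1$, by Sam–Snowden [SS] in characteristic zero and Ganapathy [Ga] in positive characteristic.

The general statements are still recorded as conjectures in [HKL]. I know of no earlier counterexample.

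### New results

In the following statements, $m$ and $\rho$ are constants depending on the chain, and the formulas hold for $n\gg0$.

**Theorem A.** *If $\operatorname{char}K=0$, there is a Sym-invariant chain with $c=1$ such that*
$$\operatorname{pd}R_n/I_n=\begin{cases}n-1&\text{if $n-m$ is a perfect square,}\\ n-2&\text{otherwise.}\end{cases}$$

**Theorem B.**

1. *If $\operatorname{char}K=p>0$, there is a Sym-invariant chain with $c=1$ for which $(\operatorname{pd}R_n/I_n,\operatorname{reg}R_n/I_n)$ equals $(n,\rho+1)$ if $p\mid n-m+1$, and $(n-1,\rho)$ otherwise.*
2. *Over every field, there is an Inc-invariant chain with $c=1$ for which this pair equals $(n,\rho+1)$ if $n-m$ is odd, and $(n-1,\rho)$ otherwise.*

**Theorem C.** *Let $\operatorname{char}K=0$, let $k\ge2$, and let $P\in\mathbb Z[n_1,\dots,n_k]$ satisfy $P(0)\neq0$. Let $\chi$ be the indicator function of*
$$\{n_1+\dots+n_k:\ n_l\in\mathbb Z_{\ge0},\ P(n_1,\dots,n_k)=0\}.$$
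*There is a Sym-invariant chain with $c=2$ such that*
$$\operatorname{reg}R_n^{(2)}/I_n=(k-1)n+\rho+\chi(n-m).$$

For example, $P=(n_1+2)(n_2+2)-(n_1+n_2+n_3)$ gives the composite numbers. So regularity need not even be eventually quasi-linear.

For a nonzero chain of proper ideals with $c=1$, define its *width* to be the least $w$ such that some $I_n$ contains a nonzero polynomial of degree at most $w$ in each variable.

**Theorem D.** *Let $(I_n)$ be a nonzero Sym-invariant chain of proper homogeneous ideals, with $c=1$ and width $w$. Over every field, $\operatorname{reg}R_n/I_n=(w-1)n+O(1)$. If $\operatorname{char}K=0$, then $\operatorname{reg}R_n/I_n=(w-1)n+\rho$ for $n\gg0$.*

A counterexample extends to larger $c$ by adding the new variables to the ideals. Thus these theorems decide both conjectures for every field, every $c$, and both kinds of invariance. They do not decide the restrictions of the conjectures to monomial chains.

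### Method

Shibata and Yanagawa [SY] computed the regularity of Cohen–Macaulay two-row Specht ideals. Their key step views the quotient ring in $n+1$ variables as a module over the ring in $n$ variables and identifies the coefficients of the powers of the last variable. In §2 we apply this idea to arbitrary symmetric ideals. It gives the lower bound in Theorem D. A Vandermonde argument gives the upper bound and a reduction to explicit modules, which we analyse in §3.

The same argument bounds the regularity of any symmetric chain containing a two-row Specht polynomial. In §4 we use this bound to transfer the invariants of modules to ideals. Sections 5 and 6 construct the required modules.

### Conventions

All modules are graded. We write $H^i$ for local cohomology at the homogeneous maximal ideal, and $a_i(M)=\sup\{s:H^i(M)_s\ne0\}$. Then $\operatorname{reg}M=\max_i(a_i(M)+i)$. Over $R_n$, we have $\operatorname{pd}M=n-\operatorname{depth}M$.

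For a finite set $T$, put $R_T=K[x_j:j\in T]$. An *FI-module* $M$ functorially assigns an $R_T$-module $M_T$ to each $T$, and a degree-preserving semilinear map to each injection. We write $M_n=M_{[n]}$. Sym-invariant chains with $c=1$ are FI-submodules of $R=(R_T)$. Finitely generated FI-modules over $R$ are noetherian [NR2].

## 2. Coefficients of the last variable

For $w,D\ge1$, let $\mathcal M(w,D)$ be the category of finitely generated FI-modules $M$ with the following two properties.

1. Every $v\in M_T$ is killed, in some $M_{T'}$ with $T'\supseteq T$, by a nonzero polynomial in $R_{T'\setminus T}$ of degree at most $w$ in each variable.
2. Every geometric point of the support of $M_T$ has at most $D$ distinct coordinates.

This category is closed under submodules and quotients. By (2), $H^i(M_T)=0$ for $i>D$.

If $I_l$ contains a nonzero $g$ of degree at most $w$ in each variable, then $R/I\in\mathcal M(w,l(w+1))$. Property (1) is clear. If (2) failed, symmetry would force $g$ to vanish on a product of $l$ sets of size $w+1$, which is impossible.

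Given a homogeneous ideal $\mathfrak b\subseteq R_k$ and a set $E\subseteq[k]$ of size $e\le w$, put $f(x)=\prod_{s\in E}(x-x_s)$ and
$$P_T=\bigoplus_{\iota:[k]\hookrightarrow T}R_T\big/\big(\iota\mathfrak b,\ (\iota f)(x_j): j\notin\operatorname{im}\iota\big).$$
This FI-module satisfies (1), since each element is killed by the Vandermonde determinant in $w+1$ new variables. It satisfies (2) if $R_k/\mathfrak b$ does. In that case we call $P$ and its degree shifts *standard*.

**Lemma 2.1.** *Every $M\in\mathcal M(w,D)$ has a finite filtration whose factors are quotients of standard modules.*

The Vandermonde step below adapts an argument of Nagpal and Snowden for ideals [NS, §2].

*Proof.* By noetherianity, it suffices to find a nonzero map from a standard module to any $M\neq0$. For this we need a homogeneous $0\ne v\in M_k$ and a set $E\subseteq[k]$ with $|E|\le w$ such that $\prod_{s\in E}(x_{k+1}-x_s)v=0$ in $M_{k+1}$. We then take $\mathfrak b=\operatorname{Ann}_{R_k}v$.

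If some map $M_k\to M_{k+1}$ is not injective, take $E=\emptyset$. Otherwise, work in the union of the $M_n$.

Take a homogeneous $v_0\ne0$. Choose a homogeneous $g$ as in (1) that kills $v_0$ and involves as few variables as possible. Write $g=\sum_{a\le e}g_ax^a$, where $x$ is its last variable, $g_e\ne0$ and $e\le w$. By minimality, $v_1=g_ev_0\ne0$.

By symmetry, $\sum_a x_j^ag_av_0=0$ for every new index $j$. Let $\Delta_E$ denote the Vandermonde determinant in the variables indexed by $E$. Cramer's rule gives $\Delta_Ev_1=0$ for every set $E$ of $e+1$ new indices. Choose a largest set $E$ of new indices with $v=\Delta_Ev_1\neq0$. Then $|E|\le w$, and $\prod_{s\in E}(x_j-x_s)v=0$ for every further new index $j$. ∎

**Corollary 2.2.** *Let $(F^i)$ be a cohomological $\delta$-functor on $\mathcal M(w,D)$ with $F^i=0$ for $i\gg0$. Let $\mathcal S$ be a class closed under subobjects, quotients and extensions. If $F^i(P)\in\mathcal S$ for all $i$ and all standard $P$, then $F^i(M)\in\mathcal S$ for all $i$ and $M$.*

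*Proof.* Use descending induction on $i$. By Lemma 2.1 we may assume $M=P/N$ with $P$ standard. Now use the exact sequence $F^i(P)\to F^i(M)\to F^{i+1}(N)$. ∎

**Proposition 2.3.** *Let $M\in\mathcal M(w,D)$.*

1. *There is a constant $C$ with $\operatorname{reg}M_n\le(w-1)n+C$ for all $n$.*
2. *Suppose $\operatorname{char}K=0$, and fix $i,s$. There is a $k$ such that, for $n\gg0$, every irreducible $S_n$-constituent of $H^i(M_n)_{(w-1)n+s}$ has a nonzero $S_{n-k}$-fixed vector.*

*Proof.* Apply Corollary 2.2 to $M\mapsto(H^i(M_n))_n$. It suffices to treat a standard module, say with data $(k_0,\mathfrak b,E)$.

Each summand of $P_n$ is free over $W=R_{k_0}/\mathfrak b$, with basis the monomials $x^\alpha$ in the other variables having all exponents less than $|E|\le w$. Its local cohomology is therefore $\bigoplus_\alpha H^i(W)x^\alpha$. Since $H^i(W)$ is bounded above, (1) follows.

In degree $(w-1)n+s$, the number of exponents different from $w-1$ is bounded independently of $n$. This graded piece is thus spanned by vectors fixed by conjugates of $S_{n-k}$, for a fixed $k$. Frobenius reciprocity gives (2). ∎

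**Proposition 2.4.** *Under the hypotheses of Theorem D, over any field, $\operatorname{reg}R_n/I_n\ge(w-1)n-C$ for some constant $C$.*

*Proof.* Let $F_n(q)$ be the Hilbert series of $R_n/I_n$, and put $[e]_q=1+q+\dots+q^{e-1}$. We first show, for every nonzero FI-ideal, that $\sum F_ny^n$ is rational over $\mathbb Q(q)$, with denominator a product of factors $1-[e]_qy$. This is due to Nagel and Römer [NR1]; the recursion of [SY] suggests the following short proof.

Let $I^{(a)}_n$ consist of the coefficients of $x_{n+1}^a$ in the elements of $I_{n+1}$ having $x_{n+1}$-degree at most $a$. These form FI-ideals $I\subseteq I^{(0)}\subseteq I^{(1)}\subseteq\cdots$. Filtering by the degree in $x_{n+1}$ gives
$$F_{n+1}=\sum_{a\ge0} q^aF_n^{(a)}.$$

The claim is trivial if $I_0\ne0$. Otherwise, choosing $n$ with $I_n=0\neq I_{n+1}$ shows that there is a least $e$ with $I^{(e)}\ne I$. The ideals $I^{(a)}$ stabilize at some $b\ge e$. Hence
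$$F_{n+1}=[e]_qF_n+\sum_{e\le a<b}q^aF_n^{(a)}+\frac{q^b}{1-q}F_n^{(b)},$$
and the claim follows by noetherian induction.

By partial fractions, for $n\gg0$ we have
$$F_n=\sum_{e=1}^{e_0}P_e(n)[e]_q^n,\qquad P_e\in\mathbb Q(q)[n],\quad P_{e_0}\ne0.$$
The monomials with all exponents less than $w$ are linearly independent modulo $I_n$. Thus $F_n(q)\ge[w]_q^n$ for $0<q<1$, and so $e_0\ge w$.

The degree of $F_n$ as a rational function of $q$ is $(e_0-1)n+O(1)$. By the Grothendieck–Serre formula, this degree is at most $\operatorname{reg}R_n/I_n$. ∎

Propositions 2.3 and 2.4 prove the first assertion of Theorem D.

## 3. Eventual linearity in characteristic zero

**Proposition 3.1.** *Let $\operatorname{char}K=0$ and $M\in\mathcal M(w,D)$. For fixed $i$ and $s$, the space $H^i(M_n)_{(w-1)n+s}$ is either zero for all $n\gg0$ or nonzero for all $n\gg0$.*

This completes the proof of Theorem D. Indeed, by §2 only finitely many pairs $(i,s)$ are relevant to $\operatorname{reg}R_n/I_n-(w-1)n$.

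The proof replaces $n$ by an indeterminate, in the spirit of Deligne's interpolation of representations of symmetric groups.

*Proof.* Take $k$ as in Proposition 2.3(2). Let $\overline M_n=(M_{k+n})_{S_n}$ be the coinvariants for permutations of the last $n$ indices. An element of $\overline M_n$ of degree $\delta$ is given *level* $n$ and *weight* $\delta-(w-1)n$.

**Step 1: power sums.** Let $p=(p_1,\dots,p_N)$, where $p_a=\sum_jx_j^a$ and $N=w(D+1)$. Given a nonzero point with at most $D$ distinct coordinates, choose a polynomial $h=\sum_{a=1}^{N}h_ax^a$ over its residue field such that
$$h\equiv0\pmod{x^w},\qquad h\equiv1\pmod{(x-\beta)^w}\quad\text{for each nonzero coordinate }\beta. \tag{3.1}$$
The value of $\sum h_ap_a$ at the point is its number of nonzero coordinates, which is nonzero in characteristic zero. So $p$ cuts out the origin on the support of $M_{k+n}$, and
$$H_p^i(\overline M_n)=H^i(M_{k+n})_{S_n}.$$
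By the choice of $k$, it suffices to prove the dichotomy for each fixed weight of $H^i_p(\overline M_n)$. From now on, the subscript $s$ denotes an arbitrary fixed weight.

**Step 2: a comparison map.** For $h\in K[x]$, define $[h]:\overline M_n\to\overline M_{n+1}$ by $v\mapsto h(x_{k+n+1})v$. These operators commute with each other on $\overline M=\bigoplus\overline M_n$, and
$$p_a[h]=[h]p_a+[x^ah].$$
Put $u=[x^{w-1}]$, which has level $1$ and weight $0$. By the Leibniz rule, the $p_a$ extend to commuting operators on $\overline M[u^{-1}]$.

Let $\nu$ be an indeterminate. Let $\Phi(M)$ be the level zero part of $K(\nu)\otimes_K\overline M[u^{-1}]$, with $p_a$ acting as
$$p_a+\nu\,u^{-1}[x^{a+w-1}].$$
For an integer $\nu$ this operator is $u^{-\nu}p_au^\nu$. Hence these operators commute.

For a sequence of vector spaces, write $\langle V_n\rangle=\prod V_n/\bigoplus V_n$. The ring $\mathbb S=\langle K\rangle$ is a $K(\nu)$-algebra via $\nu\mapsto(n)_n$. For $v\in\overline M_l$, the rule $u^{-l}v\mapsto(u^{n-l}v)_n$ defines a $K(\nu)$-linear map $\Phi(M)\to\langle\overline M_n\rangle$. It preserves weights and commutes with the $p_a$. It therefore induces a natural map of Čech complexes
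$$\theta_M:\ \mathbb S\otimes_{K(\nu)}\check C(p;\Phi(M))_s\longrightarrow\langle\check C(p;\overline M_n)_s\rangle .$$

We claim that $\theta_M$ is a quasi-isomorphism. Granting this, $\langle H^i_p(\overline M_n)_s\rangle$ is a free $\mathbb S$-module. If infinitely many terms of the sequence vanish, this free module is killed by a nonzero idempotent, so it is zero. This is the required dichotomy.

Both sides of $\theta_M$ are exact in $M$ and lie in cohomological degrees $0,\dots,N$. Applying Corollary 2.2 to the cohomology of the cone, we may assume that $M=P$ is standard, with data $(k_0,\mathfrak b,E)$.

**Step 3: standard modules.** An $S_n$-orbit of injections $\iota:[k_0]\to[k+n]$ is determined by the part of $\iota$ that lands in $[k]$. This decomposes $\overline P$ into finitely many summands, which we treat separately.

Suppose $l$ elements land outside $[k]$, and choose $\iota$ with image in $[k+l]$. Put $Z=R_{k+l}$, with homogeneous maximal ideal $\mathfrak z$. Let $W$ be the $\iota$-summand of $P_{k+l}$. Put $A=Z[x]/(\iota f)$, which is free over $Z$ of rank $e\le w$. The corresponding summand of $\overline P_n$ is
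$$V_n=W\otimes_Z\operatorname{Sym}_Z^{n-l}A.$$
The operator $[h]$ is multiplication by the class of $h$ in $\operatorname{Sym}^1A$. The operator $p_a$ is $\sum_{j\le k+l}x_j^a+\partial_{x^a}$, where $\partial_h$ is the $Z$-linear derivation extending multiplication by $h$ on $A$.

The corresponding summand of $\Phi(P)$ is $\Phi=W\otimes_Z\Phi_0$. Here $\Phi_0$ is the part of $K(\nu)\otimes(\operatorname{Sym}_ZA)[u^{-1}]$ of symmetric degree $-l$. It is flat over $Z$.

The comparison map is also defined for the Čech complexes on $\mathfrak z$ and on $(p,\mathfrak z)$. It is compatible with the natural maps
$$H^i_p\longleftarrow H^i_{(p,\mathfrak z)}\longrightarrow H^i_{\mathfrak z}.\tag{3.2}$$
Both arrows are isomorphisms for $V_n$. Indeed, $V_n$ is the module of coinvariants of $W\otimes_Z A^{\otimes(n-l)}$, on whose support $p$ and $\mathfrak z$ each cut out the origin. It remains to prove the comparison for $H_{\mathfrak z}$, and to show that both arrows are isomorphisms for $\Phi$.

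**Step 4: comparison for $H_\mathfrak z$.** By flatness, $H^i_\mathfrak z(\Phi)=H^i_\mathfrak z(W)\otimes_Z\Phi_0$.

If $e<w$, homogeneity gives $u\in\mathfrak z\operatorname{Sym}A$, so $H^i_\mathfrak z(\Phi)=0$. Also $H^i_\mathfrak z(V_n)_s=0$ for $n\gg0$, for degree reasons.

If $e=w$, then
$$H^i_\mathfrak z(\Phi)=K(\nu)\otimes u^{-l}H^i_\mathfrak z(W)\big[\,[1]/u,\ [x]/u,\ \dots,\ [x^{w-2}]/u\,\big].$$
The adjoined variables have negative weight, and $H^i_\mathfrak z(W)$ is bounded above. So only finitely many monomials occur in weight $s$. For $n\gg0$, multiplication by $u^n$ matches them with the monomials occurring in $H^i_\mathfrak z(V_n)_s$, with the same finite-dimensional coefficient spaces.

Thus the comparison is an isomorphism in both cases. Moreover, the weights of $H^i_\mathfrak z(\Phi)$ are bounded above, so each $p_a$ acts locally nilpotently. Hence the right arrow of (3.2) is an isomorphism for $\Phi$.

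**Step 5: the left arrow.** Put $C^\bullet=\check C(p;\Phi_0)$, a complex of flat $Z$-modules. We must show that $C^\bullet\otimes W[x_j^{-1}]$ is acyclic for each $j\le k+l$.

Suppose it is not, and put $Z'=Z[x_j^{-1}]$. By prime filtrations, there is a prime $\mathfrak q\in\operatorname{Supp}W[x_j^{-1}]$ maximal such that $C^\bullet\otimes Z'/\mathfrak q$ is not acyclic. By maximality, each element outside $\mathfrak q$ acts bijectively on its cohomology. Therefore $C^\bullet\otimes\kappa$ is not acyclic, where $\kappa=\kappa(\mathfrak q)$.

Choose $h$ as in (3.1) for this point, and let $b\ge1$ be its number of nonzero coordinates. On $\Phi_0\otimes\kappa$, the element $\sum h_ap_a$ acts as
$$b+\partial_h+\nu\,u^{-1}[hx^{w-1}].$$
If $\iota f=x^w$ over $\kappa$, then $h=0$ in $A\otimes\kappa$, and this operator is $b$. Otherwise, $h$ is an idempotent of $A\otimes\kappa$ satisfying $hx^{w-1}=x^{w-1}$. The operator is then diagonalizable with eigenvalues in $\nu+\mathbb Z$.

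In both cases the operator is invertible. But it acts locally nilpotently on the cohomology of $C^\bullet\otimes\kappa$. So that cohomology vanishes, a contradiction. ∎

**Example.** Fix a partition $\mu$ with $\ell\ge1$ parts, and let $\operatorname{char}K=0$. The Specht polynomials of shape $(n-|\mu|,\mu)$ have degree at most $\ell$ in each variable. They vanish on $\Gamma^n$ for every $\ell$-element set $\Gamma\subset K$. So their chain has width $\ell$, and
$$\operatorname{reg}R_n/I^{\rm Sp}_{(n-|\mu|,\mu)}=(\ell-1)n+\rho_\mu\qquad(n\gg0).$$
For $\ell=1$ this agrees with [SY].

## 4. From modules to ideals

Let $\mathcal C$ be one of the following categories:

- finite sets with injections;
- finite totally ordered sets with increasing injections;
- finite sets colored from a fixed finite palette, with color-preserving injections.

Subsets carry the induced structure. Define $\mathcal C$-modules and $\mathcal C$-ideals as for FI.

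We say that $M$ has *uniform generators* if there are $d,r\ge1$ and elements $v_{\alpha,\mathbf j}\in M_T$, indexed by $\alpha\le r$ and the $d$-tuples $\mathbf j$ of distinct elements of $T$, with the following properties. They have fixed degrees $\delta_\alpha\ge0$, are compatible with morphisms, and generate $M_T$ when $|T|\ge d$. Every finitely generated, nonnegatively graded FI-module has uniform generators: take generators of $M_d$ for large $d$.

Let $Y_e(T)\subseteq\mathbb A^T$ be the reduced subspace arrangement of points that have at most $e$ distinct coordinates after one coordinate is deleted.

**Theorem 4.1.** *Let $e\ge1$, and let $M$ be a $\mathcal C$-module with uniform generators. Suppose that $M_T$ is killed by the ideal of $Y_e(T)$ and is nonzero for $|T|\gg0$. Then there are integers $m,\rho$ and a $\mathcal C$-ideal $I$ with the following properties for $|T|\gg0$. Here $U$ ranges over the subsets of $T$ of size $|T|-m$.*

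1. *$a_i(R_T/I_T)=\rho+\max_Ua_i(M_U)$ for $i=0,1$.*
2. *If some $H^2(M_U)\ne0$, then $H^2(R_T/I_T)\neq0$.*
3. *If $e=1$, then $\operatorname{reg}R_T/I_T=\rho+\max_U\operatorname{reg}M_U$.*

As in Ullery's construction [Ul], $I$ will be the kernel of a map from an auxiliary ideal onto the desired module. The difficulty is to do this symmetrically, without distinguished variables.

*Proof.* **Step 1: configurations.** Let $L=K(z_0,\dots,z_k)$, where $k$ is large and $k-1\ne0$ in $K$. Among $z_1,\dots,z_k$, single out distinct variables
$$u_1,\dots,u_r,\qquad y_1,y_2,y_3,\qquad p_l,q_l\quad(1\le l\le d+e+1).$$
Define the following elements of degree one:
$$\zeta_0=z_0,\quad \zeta_i=z_0+z_i\ (1\le i\le k),\quad \zeta_{k+1}=z_0+\dots+z_k,\quad \tau_l=z_0+q_l^2/p_l.$$

A *configuration* on $T$ is a map $\xi:T\to\{\zeta_i\}\cup\{\tau_l\}$ that takes each value $\zeta_i$ at most $i+1$ times, and each of $\tau_1,\dots,\tau_{d+1}$ at most once. The last $e$ values $\tau_l$ are unrestricted. Regard $\xi$ as an evaluation map $R_T\to L$, and put $\mathfrak P_T=\bigcap_\xi\ker\xi$. Configurations restrict to configurations, so $\mathfrak P$ is a homogeneous FI-ideal.

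For $|T|\ge2$ we have
$$\operatorname{depth}R_T/\mathfrak P_T\ge2.\tag{4.1}$$
To see this, write $R_T=R'[x_j]$, where $R'$ is generated by the differences of the variables. Every $\xi$ maps $R'$ into $K(z_1,\dots,z_k)$ and maps $x_j$ to an element transcendental over that field. Thus $R_T/\mathfrak P_T$ is a polynomial ring over a reduced graded ring different from $K$. This gives (4.1).

**Step 2: a polynomial detecting one configuration.** Put $m=\sum_{i=0}^{k+1}(i+1)$. Let $\xi^*$ be the configuration on $[m+d]$ that lists each $\zeta_i$ in a block of length $i+1$, followed by $\tau_1,\dots,\tau_d$.

We claim that $\ker\xi\subseteq\ker\xi^*$ implies $\xi=\xi^*$. The image of $\xi^*$ has dimension $k+1$, and the image of $\xi$ is a domain of dimension at most $k+1$. So the kernels are equal. Hence $\xi$ takes distinct constant values $\eta_i$ on the blocks, and
$$\eta_1+\dots+\eta_k-\eta_{k+1}-(k-1)\eta_0=0.$$
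The $\tau_l$ are linearly independent modulo the span of the $z_i$. Therefore no $\eta_i$ is a $\tau_l$. The multiplicity bounds now force $\eta_i=\zeta_i$. Finally, the relations $p_l(\tau_l-z_0)=q_l^2$ force $\xi(m+l)=\tau_l$. This proves the claim.

Since $\ker\xi^*$ is prime, there is a homogeneous $g\in R_{m+d}$ that is nonzero at $\xi^*$ and zero at each of the finitely many other configurations. Choose linear forms $\ell_\alpha$ with $\ell_\alpha(\xi^*)=u_\alpha$, and put $g_\alpha=g\ell_\alpha^{\delta_\alpha+1}$. Let $J$ be the FI-ideal generated by $\mathfrak P$ and the $g_\alpha$.

**Step 3: the structure of $J/\mathfrak P$.** A *marking* $\sigma$ of $T$ is a map from an $m$-element subset $S\subseteq T$ that takes each value $\zeta_i$ exactly $i+1$ times. Put $U=T\setminus S$.

For a $d$-tuple $\mathbf j$ of distinct elements of $U$, let $\Xi_{\sigma,\mathbf j}$ be the set of configurations extending $\sigma$ with $\xi(j_l)=\tau_l$ for $l\le d$. These sets are nonempty and pairwise disjoint. Let $O_{\sigma,\mathbf j}$ be the image of $R_T$ in the ring of $L$-valued functions on $\Xi_{\sigma,\mathbf j}$.

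Each translate of $g$ equals the nonzero constant $g(\xi^*)$ on one of these sets and vanishes on all other configurations. Every set occurs in this way. Consequently
$$J_T/\mathfrak P_T\cong\bigoplus_{\sigma,\mathbf j}\ (u_1^{\delta_1+1},\dots,u_r^{\delta_r+1})\,O_{\sigma,\mathbf j}(-\deg g).\tag{4.2}$$

The ring $O_{\sigma,\mathbf j}$ is generated by the constants $z_i$ and the functions $x_j$ for $j\in U$. The latter take values in $K(z_0,p_\bullet,q_\bullet)$. So $O_{\sigma,\mathbf j}$ is a polynomial ring in the $u_\alpha$ and $y_1,y_2,y_3$ over a subring. In particular, every summand of (4.2) has depth at least $3$. With (4.1), this gives
$$\operatorname{depth}R_T/J_T\ge2.\tag{4.3}$$

**Step 4: mapping onto $M$.** Fix $C\ge1$. For each marking, put
$$M^\sigma=M_U\otimes K[y_1]/(y_1^C).$$
For $s\in S$, let $x_s$ act as $\sigma(s)$ with all variables except $y_1$ set to zero. This makes $M^\sigma$ an $R_T$-module.

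The action factors through $O_{\sigma,\mathbf j}$ for every $\mathbf j$. Indeed, suppose $h\in R_T$ vanishes on $\Xi_{\sigma,\mathbf j}$. Substitute $p_l=\epsilon^2t_l$ and $q_l=\epsilon t_l$, with $\epsilon,t_l$ new variables. Keep $y_1$, and set all other $z_i$ to zero. Then $\tau_l$ becomes $t_l$. All configuration values are now polynomials, so we may set $\epsilon=0$.

It follows that the image of $h$ in $R_U[y_1]$ vanishes whenever $x_{j_l}=t_l$ for $l\le d$ and the other variables are assigned values among $t_{d+1},\dots,t_{d+e+1}$, with $t_{d+1}$ used at most once. These linear spaces cover $Y_e(U)$. So $h$ kills $M^\sigma$.

The elements $u_\alpha^{\delta_\alpha+1}$ form a regular sequence in $O_{\sigma,\mathbf j}$ and act as zero on $M^\sigma$. Hence $u_\alpha^{\delta_\alpha+1}\mapsto v_{\alpha,\mathbf j}\otimes1$ is well defined on each summand of (4.2). We obtain a map
$$J_T\longrightarrow \bigoplus_\sigma M^\sigma(-\deg g-1),$$
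which is surjective for $|T|\ge m+d$. It commutes with morphisms of $\mathcal C$, as one checks on $\mathfrak P_T$ and on the translates of the $g_\alpha$. Its kernel is therefore a $\mathcal C$-ideal $I$. For $|T|\ge m+d$, we have an exact sequence
$$0\to\bigoplus_\sigma M^\sigma(-\deg g-1)\to R_T/I_T\to R_T/J_T\to0.\tag{4.4}$$

We have $H^i(M^\sigma)=H^i(M_U)\otimes K[y_1]/(y_1^C)$. So (4.3) and (4.4) prove (1) and (2), with $\rho=\deg g+C$.

If $e=1$, a configuration has at most $m+d+1$ entries different from $\tau_{d+2}$. Then $J$ contains the two-row Specht polynomial
$$\prod_{i=1}^{m+d+2}(x_{2i-1}-x_{2i}).$$
By Proposition 2.3 with $w=1$, $\operatorname{reg}R_T/J_T$ is bounded by a constant $C_0$. Since $J$ does not depend on $C$, we can choose $C$ with $\rho\ge C_0+2$. The first two terms of (4.4) then have the same regularity, which proves (3). ∎

## 5. Counterexamples from determinants

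Suppose we are given $r\times r$ matrices $\kappa_{ij}$ over $K$, for $i,j\in T$, compatible with the morphisms of $\mathcal C$. Let $\kappa_T$ be the block matrix $(\kappa_{ij})$. Define
$$M_T=(K^r)^T\oplus\bigoplus_{i\in T}x_iK[x_i]^r,$$
with the first summand in degree zero. For $v=(v_j)$ of degree zero, set
$$x_i\cdot v=x_i\sum_j\kappa_{ij}v_j\in x_iK[x_i]^r.$$
On $x_iK[x_i]^r$, the variable $x_i$ acts as usual and the other variables act as zero.

Extension by zero makes $M$ a $\mathcal C$-module. The standard basis vectors in degrees $0$ and $1$ are uniform generators, with $d=1$. The module is killed by the ideal of the union of the coordinate axes, which lies in $Y_1(T)$.

There is an evident map $M_T\to\bigoplus_iK[x_i]^r$. It equals $\kappa_T$ in degree zero and is bijective in positive degrees. Thus $H^0(M_T)=\ker\kappa_T$ and $H^1(M_T)_0=\operatorname{coker}\kappa_T$. For $T\ne\emptyset$ we obtain:

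| | $a_0$ | $a_1$ | depth | reg |
|---|---|---|---|---|
| $\det\kappa_T\ne0$ | $-\infty$ | $-1$ | $1$ | $0$ |
| $\det\kappa_T=0$ | $0$ | $0$ | $0$ | $1$ |

**Proof of Theorem B.** Take $r=1$.

For (1), use unordered sets and $\kappa_{ij}=\delta_{ij}+1$. Then $\det\kappa_T=|T|+1$.

For (2), use ordered sets and $\kappa_{ij}=\operatorname{sgn}(j-i)$. This alternating matrix is singular when $|T|$ is odd. When $|T|$ is even, its Pfaffian is $1$, by induction and expansion along the first row.

In both cases, apply Theorem 4.1 with $e=1$. ∎

**Proof of Theorem C.** Every polynomial is the determinant of a matrix whose entries are variables or constants [Va]. Since $P(0)\ne0$, we may write
$$P/P(0)=\det\Big(1+\sum_l n_lB_l\Big)$$
for square matrices $B_l$ over $\mathbb Q$.

For a set $T$ with a coloring $\omega:T\to[k]$, put $\kappa_{ij}=\delta_{ij}1+B_{\omega(j)}$. Sylvester's determinant identity gives $\det\kappa_T=P(n_1,\dots,n_k)/P(0)$, where $n_l$ is the number of elements of color $l$.

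Apply Theorem 4.1 to $M\oplus K$, where $K$ is the constant module in degree zero. We obtain colored ideals $I_{T,\omega}$. For large $T$, the quotients $Q_{T,\omega}=R_T/I_{T,\omega}$ satisfy
$$a_0=\rho,\qquad a_1=\rho+\varepsilon_\omega-1,\qquad \operatorname{reg}=\rho+\varepsilon_\omega.\tag{5.1}$$
Here $\varepsilon_\omega\in\{0,1\}$, and its maximum over the colorings of $[n]$ is $\chi(n-m)$.

We now encode the colors as lines in a plane. Choose distinct $\lambda_1,\dots,\lambda_k\in K$, and put
$$A=K[x,y]\Big/\prod_l(y-\lambda_lx),\qquad h_l=\prod_{l'\ne l}(y-\lambda_{l'}x).$$
By Lagrange interpolation, $A=F\oplus\bigoplus_lh_lK[x]$ as a vector space, where $F=A_{\le k-2}$. Therefore
$$A^{\otimes n}=\bigoplus_{T\subseteq[n],\ \omega:T\to[k]}F^{\otimes([n]\setminus T)}\otimes h_\omega R_T,\qquad h_\omega=\prod_{j\in T}h_{\omega(j)}(x_j,y_j).$$

Replace each $R_T$ by $I_{T,\omega}$. The resulting subspace is an ideal. For $j\in T$, the variable $y_j$ acts as $\lambda_{\omega(j)}x_j$. For $j\notin T$, multiplication by $x_j$ or $y_j$ either stays in $F$ or adds $j$ to $T$ with some color, and the colored ideals are compatible with this inclusion.

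Let $I_n$ be the preimage of this ideal in $R_n^{(2)}$. The chain is Sym-invariant, since the construction is symmetric and $1\in F$.

Filter $Q=R^{(2)}_n/I_n$ by $|T|$. The factors are direct sums of the modules
$$(A/A_{\ge k-1})^{\otimes(n-|T|)}\otimes Q_{T,\omega}(-(k-1)|T|).$$
The invariant $a_i$ of such a module is
$$(k-1)n-(n-|T|)+a_i(Q_{T,\omega}).$$

Let $Q'\subseteq Q$ be the part with $T=[n]$, and put $b=(k-1)n+\rho$ and $\varepsilon=\chi(n-m)$. Sets $T$ of bounded size contribute regularity at most $(k-2)n+O(1)$. So for $n\gg0$, (5.1) gives
$$a_0(Q')=b,\qquad \operatorname{reg}Q'=b+\varepsilon,\qquad a_0(Q/Q')\le b-1,\qquad\operatorname{reg}Q/Q'\le b.$$
Thus $b\le\operatorname{reg}Q\le b+\varepsilon$. If $\varepsilon=1$, then $H^1(Q')_b$ is nonzero and injects into $H^1(Q)_b$. Hence $\operatorname{reg}Q=b+\varepsilon$ in both cases. ∎

## 6. Projective dimension in characteristic zero

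For Theorem A we use a determinant that depends on both $n$ and the internal degree.

For a set $T$ of size $n$, put
$$A_T=K[t][x_j:j\in T]/(x_j^2-tx_j:j\in T).$$
Let $O_T=K\oplus(x_j:j\in T)A_T$ be the subalgebra generated by the $x_j$. The quotient $A_T/O_T$ has basis $t,t^2,\dots$ and is killed by every $x_j$.

Put $G_j=O_{T\setminus j}[X]$, with $x_j$ acting as $X$, and $G_T=\bigoplus_{j\in T}G_j$. Define
$$\widetilde N_T=\{(a,(g_j))\in A_T\oplus G_T:\ a|_{x_j=t}=g_j(t)\text{ in }A_{T\setminus j}\text{ for all }j\}.$$
Let $N_T\subseteq\widetilde N_T$ be the submodule where $a\in O_T$.

The $O_T$ form an FI-module, and so do the $G_T$, using extension by zero. The $N_T$ form an FI-module by setting $g_j=a$, a constant polynomial in $X$, at every new index. The modules $O$ and $G$ are cyclic. The kernel of the projection $N\to O$ is an FI-submodule of $G$. So $N$ is finitely generated.

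Let $\vartheta$ multiply a homogeneous element of $A_T$ by its degree. Define three maps $\widetilde N_T\to A_T$:
$$\pi(a,g)=a,\qquad \nabla(a,g)=\vartheta a-\sum_jx_jg_j'(x_j),\qquad \Lambda(a,g)=\sum_j\big(a-g_j(x_j)\big).$$
Here the prime denotes $d/dX$.

The maps $\pi$ and $\Lambda$ are clearly $R_T$-linear. So is $\nabla$, because
$$\nabla(x_i(a,g))-x_i\nabla(a,g)=x_i\big(a-g_i(x_i)\big)\in x_i(x_i-t)A_T=0.$$
All three send $N_T$ into $O_T$. A new index contributes zero to each sum, so they restrict to FI-module maps $N\to O$.

**Lemma 6.1.** *Let $n\ge2$. The module $H^1(N_T)$ has a basis $\sigma_1,\dots,\sigma_{n-1}$ with $\deg\sigma_k=k$. In $H^1(O_T)$,*
$$\pi\sigma_k\ne0,\qquad \nabla\sigma_k=k\,\pi\sigma_k,\qquad \Lambda\sigma_k=n\,\pi\sigma_k.$$

*Proof.* Evaluation $G_j\to A_{T\setminus j}$ at $X=t$ is surjective. So there is an exact sequence
$$0\to N_T\to O_T\oplus G_T\to\bigoplus_jA_{T\setminus j}\to0,$$
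where $x_j$ acts on $A_{T\setminus j}$ as $t$.

The ring $O_T$ is the homogeneous coordinate ring of the points $\Omega=\{0,1\}^T\setminus\{0\}$ in $\mathbb P^{n-1}$. The ring $A_{T\setminus j}$ is that of the facet $\Omega_j=\{x_j=1\}$. These rings have depth one, and $G_T$ has depth two. Hence $\pi$ identifies $H^1(N_T)$ with the kernel of
$$H^1(O_T)\longrightarrow\bigoplus_jH^1(A_{T\setminus j}).$$

In degree $k$, the source is the space of functions on $\Omega$ modulo $(O_T)_k$. The $j$th target is the space of functions on $\Omega_j$ modulo polynomials of degree at most $k$.

Every function on $\Omega$ is a unique linear combination of the products $\prod_{i\in U}(1-x_i)$ with $U\subsetneq T$. Restriction to $\Omega_j$ deletes the terms with $j\in U$ and leaves the other terms linearly independent. Each term survives on some facet. So the kernel consists exactly of the classes of polynomials of degree at most $k$.

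For $k\le0$ this kernel is zero. For $k\ge1$, the space $(O_T)_k$ gives all polynomials of degree at most $k$ without constant term. The kernel is then spanned by the constant function $1$, which is the class of $t^k$. This class vanishes exactly when the function $1-\prod_j(1-x_j)$ on the cube has degree at most $k$, that is, when $k\ge n$.

Let $\sigma_k$ be the image of $(t^k,(X^k)_j)$ under the connecting map
$$\widetilde N_T/N_T=H^0(\widetilde N_T/N_T)\to H^1(N_T).$$
Modulo $O_T$, the maps $\pi,\nabla,\Lambda$ send $(t^k,(X^k)_j)$ to $t^k$, $kt^k$ and $nt^k$, respectively. Naturality of connecting maps completes the proof. ∎

**Proof of Theorem A.** The map $G_T\to O_T$ given by $(g_j)\mapsto\sum g_j(x_j)$ is an FI-module map, and is surjective for $T\ne\emptyset$. Define
$$M=\ker\big(N^2\oplus G^2\longrightarrow O^2\big),$$
using this map on the two copies of $G$, and the matrix
$$\begin{pmatrix}\nabla&\Lambda\\ \pi&\nabla\end{pmatrix}$$
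on $N^2$. By noetherianity, $M$ is finitely generated. The ideal of $Y_2(T)$ kills $O_T$ and $G_T$, so it kills $M_T$.

Let $n\ge2$. Then $H^0(M_T)=0$. Also $\dim M_T=2$, since $\dim G_T=2$ and $\dim O_T=1$. Hence $H^2(M_T)\ne0$. Since $H^0(O_T)=H^1(G_T)=0$, we have
$$H^1(M_T)=\ker\big(H^1(N_T)^2\to H^1(O_T)^2\big).$$
By Lemma 6.1, this is
$$\bigoplus_{k=1}^{n-1}\ker\begin{pmatrix}k&n\\1&k\end{pmatrix}.$$
In characteristic zero, it is nonzero exactly when $n$ is a perfect square.

Apply Theorem 4.1 with $e=2$. For $n\gg0$, the resulting ring $R_n/I_n$ has depth $1$ if $n-m$ is a perfect square, and depth $2$ otherwise. The Auslander–Buchsbaum formula completes the proof. ∎
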